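\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Dix}{\operatorname{Tr}_{\mathrm{Dix}}}
\newcommand{\Sp}{\mathfrak{S}^{1^+}}
\newcommand{\MM}{\mathfrak{M}_{B,\Omega}}
\newcommand{\II}{\mathfrak{I}_{B,\Omega}}
\newcommand{\LL}{\mathfrak{L}^1_{B,\Omega}}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ran}{Ran}

\begin{document}

\title[Dixmier trace and coherent states]{Dixmier trace and perturbed magnetic operators: a proof by coherent states}
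\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Belmonte and De~Nittis that computes the trace per unit volume of a planar magnetic operator with homogeneous potentials as a Dixmier trace, weighted by the resolvent of the harmonic oscillator. The value of the trace comes from one application of Fubini's theorem, which coherent states carry to all pairs of Landau levels at once. No asymptotics of Laguerre polynomials are needed. We also prove the estimate, uniform in the Landau level, that allows the weight to stand on either side of the operator.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

This note gives a short proof of the Dixmier trace formula of Belmonte and De~Nittis for perturbed magnetic operators \cite[Theorem 1.2]{BD}. The formula computes the \emph{trace per unit volume}, the functional on which the density of states is built. Its unperturbed case is \cite[Proposition 2.27]{DS}. It has a predecessor for lattice models in \cite{BES} and a counterpart without magnetic field in \cite{AMSZ}. We first recall the objects that appear in it.

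\medskip

We begin with the \emph{Dixmier trace} \cite{Connes,GVF}. Let $\mu_0(T)\geqslant\mu_1(T)\geqslant\dots$ be the singular values of a compact operator $T$, and put
\[
\gamma_N(T):=\frac{1}{\log N}\sum_{n<N}\mu_n(T),\qquad \|T\|_{1^+}:=\sup_{N\geqslant2}\gamma_N(T).
\]
The operators with $\|T\|_{1^+}<\infty$ form a self-adjoint Banach ideal $\Sp$. Each scale-invariant generalized limit $\Lim$ gives a linear functional $\Dix$ on $\Sp$, equal to $\Lim[\gamma_N(T)]$ when $T\geqslant0$. It satisfies $|\Dix(T)|\leqslant\|T\|_{1^+}$ and $\Dix(XT)=\Dix(TX)$ for bounded $X$. One calls $T\in\Sp$ \emph{measurable} when $\Dix(T)$ is the same for all $\Lim$.

\medskip

Next come the \emph{magnetic operators}. Let $\ell>0$ be the magnetic length of the field $B$. We identify $\R^2$ with $\C$, and normalize the Lebesgue measure, by
\[
z:=\frac{x_1-\ii x_2}{\ell\sqrt2},\qquad \dd\nu(z):=\frac{\dd x}{2\pi\ell^2}.
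\]
The disk $|z|^2\leqslant s$ then has measure $s$. Inner products are linear in the second entry. The space $L^2:=L^2(\C,\nu)$ has the orthonormal \emph{Laguerre basis}
\begin{equation}\label{eq:laguerre}
\psi_{n,m}(z):=\ee^{-|z|^2/2}\sqrt{\frac{n!}{m!}}\;z^{m-n}L_n^{(m-n)}(|z|^2),\qquad n,m\in\N_0,
\end{equation}
where $L_n^{(\alpha)}(t)=\sum_{i=0}^n\binom{n+\alpha}{n-i}(-t)^i/i!$. These functions are $\sqrt{2\pi}\,\ell$ times those of \cite{BD}; the normalization changes no operator. The transition operators, the Landau projections and the harmonic oscillator are given by
\[
\Upsilon_{j\mapsto k}\psi_{n,m}:=\delta_{j,n}\psi_{k,m},\qquad
\Pi_k:=\Upsilon_{k\mapsto k},\qquad
Q\psi_{n,m}:=(n+m+1)\psi_{n,m}.
\]
For $\lambda>-1$ we write $Q_\lambda^{-1}:=(Q+\lambda)^{-1}$.

\medskip

The \emph{potentials} come from a compact metrizable space $\Omega$ with a jointly continuous $\R^2$-action $\mathfrak t$ and a complete, invariant, ergodic Borel probability measure $\PP$. The expectation is denoted by $\E$, and multiplication by a function $f$ on $\C$ by $M_f$. For $g\in C(\Omega)$, let $M_{g,\omega}$ be multiplication by $z\mapsto g(\mathfrak t_z\omega)$. The family $M_g:=\{M_{g,\omega}\}_{\omega\in\Omega}$ acts fiberwise on $L^2(\Omega,\PP)\otimes L^2$. We study the space $\LL$ of all families
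\begin{equation}\label{eq:S}
S=\sum_{j,k\in\N_0}\Upsilon_{j\mapsto k}M_{g_{j,k}},\qquad g_{j,k}\in C(\Omega),\quad\sum_{j,k}\|g_{j,k}\|_\infty<\infty .
\end{equation}

\medskip

It remains to recall the \emph{canonical trace}. A bounded family $A=\{A_\omega\}$ has \emph{kernel} $F_A\in L^2(\Omega\times\C)$ if
\[
(A_\omega\varphi)(z)=\int F_A(\mathfrak t_z\omega,z-z')\,\ee^{\ii\im(z\overline{z'})}\varphi(z')\dd\nu(z').
\]
Such families generate a von Neumann algebra $\MM$. The Hilbert algebra construction \cite[Part I, Chapter 6]{Dixmier}, \cite{Lenz} equips it with the faithful normal semifinite trace $\tau_\PP$ defined by
\begin{equation}\label{eq:tau}
\tau_\PP(A_1^*A_2)=\E\Big[\int\overline{F_{A_1}}\,F_{A_2}\dd\nu\Big].
\end{equation}
The products $A_1^*A_2$ make up its domain $\II=\{X\in\MM:\tau_\PP(|X|)<\infty\}$. This is the trace used in \cite{BD}. It is the trace per unit volume, with volume measured by $\nu$, but we shall only need its definition.

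\begin{theorem}\label{thm:main}
There is a set $\Omega_0\subseteq\Omega$ of full measure such that the following holds for all $S\in\LL$ and $\lambda>-1$.
\begin{itemize}
\item[(i)] $S\in\II$, and $Q_\lambda^{-1}S_\omega$ and $S_\omega Q_\lambda^{-1}$ belong to $\Sp$ for every $\omega\in\Omega$.
\item[(ii)] For $\omega\in\Omega_0$ both operators are measurable, with Dixmier trace $\tau_\PP(S)$.
\end{itemize}
In particular, for every $\lambda>-1$,
\[
\tau_\PP(S)=\E\big[\Dix(Q_\lambda^{-1}S_\omega)\big]=\E\big[\Dix(S_\omega Q_\lambda^{-1})\big].
\]
\end{theorem}

This contains \cite[Theorem 1.2]{BD}. The restriction of measurability to almost every $\omega$ is implicit in the statement there and explicit in its proof. Appendix~\ref{app:example} shows that it cannot be removed.

\medskip

The proof is completed in Section~\ref{sec:dixmier}. We keep the outline of \cite{BD}: treat one term of \eqref{eq:S} at a time, reduce its Dixmier trace to a Ces\`aro mean of matrix elements, apply the ergodic theorem as in \cite{BES}, and sum. The main simplification concerns the Ces\`aro mean. In \cite{BD} it is obtained from a scaling limit for sums of products of Laguerre polynomials. That limit requires a diagonal case and a pointwise bound taken from \cite{HLW}, an induction over the Landau levels, Stirling's formula and separate $L^1$ estimates. Potentials are then approximated by step functions. Proposition~\ref{prop:mean} replaces all of this. We regard the Ces\`aro means for all pairs of levels as the matrix of one bounded operator. Its expectation in a coherent state is exactly a mixture of averages of the potential over disks, and coherent states determine an operator. The computation of $\tau_\PP(S)$ also becomes shorter, because it needs neither the auxiliary space $\mathfrak L^2_{B,\Omega}$ nor the factorization of \cite[Section 7]{BD}.

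\medskip

The product $S_\omega Q_\lambda^{-1}$ needs one further estimate. The proof in \cite[Section 8]{BD} deals with $Q_\lambda^{-1}S_\omega$ only.\footnote{All numbering and comparisons refer to the arXiv version of \cite{BD}. We have not examined the proofs in the journal version.} Membership of the other product in $\Sp$ is not a formal consequence: $Q_\lambda^{-1}$ is not in $\Sp$, and a potential now separates it from the Landau projection. Appendix~\ref{app:bound} supplies the estimate. It is used for this purpose alone, so Sections~\ref{sec:weyl}--\ref{sec:dixmier} by themselves prove everything that concerns $Q_\lambda^{-1}S_\omega$.

\medskip

Several of our tools are classical. The description of Laguerre functions by Weyl operators is in \cite{CG,Folland}, and the determination of an operator by coherent states is the basis of Berezin's calculus \cite{Berezin}. Lemma~\ref{lem:diag} is known \cite[Lemma 7.17]{GVF}, \cite{HM}; we include its brief proof. The case $j=k$ of Proposition~\ref{prop:mean} also follows from \cite[Lemma 3]{HLW}, or from the quantitative result \cite[Theorem 1.2]{AGR}, which is obtained by phase-space methods. Weyl quantization is used in \cite{PRV} to estimate potentials compressed to high Landau levels, and the first step of Lemma~\ref{lem:HS} is of the same kind.

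\section{The Weyl operators and the Laguerre basis}\label{sec:weyl}

This section collects three standard formulas \cite{CG}, \cite[Chapter 1]{Folland}. Let $\mathcal F$ be a Hilbert space with orthonormal basis $\{e_n\}_{n\in\N_0}$, and let $ae_n=\sqrt n\,e_{n-1}$. The unitary \emph{Weyl operators} $W(z):=\exp(za^*-\bar za)$ satisfy
\begin{equation}\label{eq:weyl}
W(z)W(w)=\ee^{\ii\im(z\bar w)}\,W(z+w).
\end{equation}
Expanding $W(z)=\ee^{-|z|^2/2}\ee^{za^*}\ee^{-\bar za}$ between two basis vectors produces the finite sum in \eqref{eq:laguerre}, that is,
\begin{equation}\label{eq:coeff}
\psi_{n,m}(z)=\langle e_m,W(z)e_n\rangle .
\end{equation}
The \emph{coherent states} are the unit vectors $c_w:=W(w)e_0=\ee^{-|w|^2/2}\sum_n w^ne_n/\sqrt{n!}$. By \eqref{eq:weyl}, $W(z)c_w$ equals $c_{z+w}$ up to a phase. Hence
\begin{equation}\label{eq:poisson}
|\langle e_m,W(z)c_w\rangle|^2=p_m(|z+w|^2),\qquad p_m(t):=\ee^{-t}\,\frac{t^m}{m!}.
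\end{equation}
Each $p_m$ is a probability density on $(0,\infty)$.

\section{The mean of a potential}\label{sec:mean}

We say that $f\in L^\infty(\C)$ has \emph{mean} $\langle f\rangle$ if its average over the disk $|z|^2\leqslant s$ tends to $\langle f\rangle$ as $s\to\infty$. The next result is the heart of the proof.

\begin{proposition}\label{prop:mean}
If $f\in L^\infty(\C)$ has a mean, then for all $j,k\in\N_0$
\[
\lim_{N\to\infty}\frac1N\sum_{m<N}\langle\psi_{j,m},f\psi_{k,m}\rangle=\delta_{j,k}\,\langle f\rangle .
\]
\end{proposition}

\begin{proof}
Let $V_m:\mathcal F\to L^2$ be the isometry $e_n\mapsto\psi_{n,m}$. By \eqref{eq:coeff}, $(V_mu)(z)=\langle e_m,W(z)u\rangle$. The operators
\[
T_N:=\frac1N\sum_{m<N}V_m^*M_fV_m
\]
have norm at most $\|f\|_\infty$, and we must show that $T_N\to\langle f\rangle\mathbf 1$ weakly.

Fix $w\in\C$ and let $A_w(s)$ be the average of $f$ over the disk $|z+w|^2\leqslant s$. This disk differs from the centered one by a set of measure $O(\sqrt s)$, so $A_w(s)\to\langle f\rangle$. Differentiation shows that $\sum_{m<N}p_m(t)=\int_t^\infty p_{N-1}(s)\dd s$. Therefore \eqref{eq:poisson}, Fubini's theorem and $s\,p_{N-1}(s)=Np_N(s)$ give
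\begin{align*}
\langle c_w,T_Nc_w\rangle
&=\frac1N\int f(z)\int_{|z+w|^2}^\infty p_{N-1}(s)\dd s\dd\nu(z)\\
&=\int_0^\infty p_N(s)A_w(s)\dd s\;\longrightarrow\;\langle f\rangle .
\end{align*}
The limit holds because $A_w$ is bounded and the mass of $p_N$ leaves every bounded interval.

Now let $T$ be a weak limit point of the bounded sequence $T_N-\langle f\rangle\mathbf 1$. For every $w\in\C$,
\[
0=\ee^{|w|^2}\langle c_w,Tc_w\rangle=\sum_{j,k}\langle e_j,Te_k\rangle\frac{\bar w^jw^k}{\sqrt{j!\,k!}} .
\]
Applying $\partial_{\bar w}^j\partial_w^k$ at $w=0$ shows that $T=0$. The claim follows by weak compactness.
\end{proof}

Let $\Omega_0$ be the set of $\omega$ such that $z\mapsto g(\mathfrak t_z\omega)$ has mean $\E[g]$ for every $g\in C(\Omega)$. Wiener's pointwise ergodic theorem \cite{Wiener} states that, for each fixed $g$, this holds for almost every $\omega$. Since $C(\Omega)$ is separable and the property is stable under uniform limits, $\PP(\Omega_0)=1$.

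\section{The value of the canonical trace}\label{sec:tau}

We use the following properties, common to all faithful normal semifinite traces \cite[Section V.2]{Takesaki}. The domain $\II$ is a two-sided ideal, complete for the norm $\|X\|+\tau_\PP(|X|)$. For $X\in\II$ and $Y\in\MM$ one has $\tau_\PP(XY)=\tau_\PP(YX)$ and $|\tau_\PP(XY)|\leqslant\tau_\PP(|XY|)\leqslant\tau_\PP(|X|)\|Y\|$.

\begin{proposition}\label{prop:tau}
Every $S$ of the form \eqref{eq:S} lies in $\II$, and $\tau_\PP(S)=\sum_k\E[g_{k,k}]$.
\end{proposition}

\begin{proof}
By \eqref{eq:coeff} and \eqref{eq:weyl},
\[
\sum_m\psi_{k,m}(z)\overline{\psi_{j,m}(z')}=\langle W(z')e_j,W(z)e_k\rangle=\ee^{\ii\im(z\overline{z'})}\psi_{k,j}(z-z').
\]
Thus $M_g\Upsilon_{j\mapsto k}$ has kernel $g(\omega)\psi_{k,j}(z)$. In particular $\tau_\PP(\Pi_k)=\tau_\PP(\Pi_k^*\Pi_k)=1$, and $X:=\Upsilon_{j\mapsto k}M_g=(M_{\bar g}\Upsilon_{k\mapsto j})^*$ lies in $\MM$. Since $X=\Pi_kX$, we get $\tau_\PP(|X|)\leqslant\|g\|_\infty$ and, by \eqref{eq:tau},
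\[
\tau_\PP(X)=\tau_\PP\big(\Upsilon_{k\mapsto j}^*\,M_g\Pi_k\big)=\E[g]\,\langle\psi_{j,k},\psi_{k,k}\rangle=\delta_{j,k}\,\E[g].
\]
So the series \eqref{eq:S} converges absolutely in $\II$, and its trace can be taken term by term.
\end{proof}

\section{Comparison with the Dixmier trace}\label{sec:dixmier}

Fix $\lambda>-1$ and a generalized limit $\Lim$. The operator $D_k:=Q_\lambda^{-1}\Pi_k$ has nonzero eigenvalues $(m+k+1+\lambda)^{-1}$, $m\in\N_0$. Hence
\begin{equation}\label{eq:Dk}
\Dix(D_k)=1,\qquad\|D_k\|_{1^+}\leqslant\|D_0\|_{1^+}<\infty .
\end{equation}

\begin{lemma}\label{lem:diag}
Let $X$ be a bounded operator on $L^2$ and $x_m:=\langle\psi_{k,m},X\psi_{k,m}\rangle$. Then
\begin{equation}\label{eq:diag}
\Dix(D_kX)=\Lim\Big[\frac1{\log N}\sum_{m<N}\frac{x_m}{m+k+1+\lambda}\Big].
\end{equation}
If $\frac1N\sum_{m<N}x_m\to c$, then $\Dix(D_kX)=c$.
\end{lemma}

\begin{proof}
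Let $X\geqslant0$. The operators $X^{1/2}D_kX^{1/2}$ and $D_k^{1/2}XD_k^{1/2}$ have the same singular values, so $\Dix(D_kX)=\Dix(D_k^{1/2}XD_k^{1/2})$. By Ky Fan's inequality, the sum of the $N$ largest eigenvalues of a positive compact operator is at least the sum of any $N$ of its diagonal entries. The left side of \eqref{eq:diag} minus the right side is therefore a positive linear functional of $X$. It vanishes at $X=\mathbf 1$, so it is zero.

For the last claim put $\zeta:=k+1+\lambda$ and $s_m:=x_0+\dots+x_m=(m+1)(c+o(1))$. Summation by parts gives
\[
\sum_{m<N}\frac{x_m}{m+\zeta}=\frac{s_{N-1}}{N+\zeta}+\sum_{m<N}\frac{s_m}{(m+\zeta)(m+1+\zeta)}=(c+o(1))\log N.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition~\ref{prop:tau} gives $S\in\II$. Fix $\omega\in\Omega$, and put $f_{j,k}(z):=g_{j,k}(\mathfrak t_z\omega)$ and $X_{j,k}:=\Upsilon_{j\mapsto k}M_{f_{j,k}}$. Since $X_{j,k}=\Pi_kX_{j,k}$, we have
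\[
Q_\lambda^{-1}S_\omega=\sum_{j,k}D_kX_{j,k},
\]
and by \eqref{eq:Dk} this series converges absolutely in $\Sp$. Moreover $\langle\psi_{k,m},X_{j,k}\psi_{k,m}\rangle=\langle\psi_{j,m},f_{j,k}\psi_{k,m}\rangle$. For $\omega\in\Omega_0$, Lemma~\ref{lem:diag} and Propositions~\ref{prop:mean} and~\ref{prop:tau} therefore yield
\[
\Dix(Q_\lambda^{-1}S_\omega)=\sum_{j,k}\delta_{j,k}\,\E[g_{j,k}]=\tau_\PP(S).
\]
This value does not depend on $\Lim$ or on $\lambda$, which proves the claims about $Q_\lambda^{-1}S_\omega$.

For the other order, Proposition~\ref{prop:uniform} gives $\|X_{j,k}Q_\lambda^{-1}\|_{1^+}\leqslant C_\lambda\|g_{j,k}\|_\infty$. So $S_\omega Q_\lambda^{-1}=\sum_{j,k}X_{j,k}Q_\lambda^{-1}$ also converges absolutely in $\Sp$, for every $\omega$. By cyclicity,
\[
\Dix(X_{j,k}Q_\lambda^{-1})=\Dix(\Pi_kX_{j,k}Q_\lambda^{-1})=\Dix(X_{j,k}D_k)=\Dix(D_kX_{j,k}).
\]
Summing gives $\Dix(S_\omega Q_\lambda^{-1})=\Dix(Q_\lambda^{-1}S_\omega)$ for every $\Lim$.
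\end{proof}

\appendix

\section{Technical complements}

\subsection{A bound uniform in the Landau level}\label{app:bound}

Here we prove the estimate used above for $S_\omega Q_\lambda^{-1}$. For $R\in\N$, let $P_R$ be the projection onto the span of the $\psi_{n,m}$ with $n,m<R$. The trace norm and the Hilbert--Schmidt norm are written $\|\cdot\|_1$ and $\|\cdot\|_2$. The letter $C$ denotes absolute constants.

\begin{lemma}\label{lem:HS}
For $F\in L^2\cap L^\infty$, $R\in\N$ and $j\in\N_0$,
\[
\|P_RM_F\Pi_j\|_2^2\leqslant3\sqrt{\frac{R}{R+j}}\;\|F\|_{L^2}^2 .
\]
\end{lemma}

\begin{proof}
Let $\epsilon_\xi(z):=\ee^{2\ii\im(z\bar\xi)}$. By \eqref{eq:weyl}, $\epsilon_\xi(z)W(z)=W(\xi)^*W(z)W(\xi)$. Taking matrix elements and using \eqref{eq:coeff}, we find
\[
\langle\psi_{n,q},\epsilon_\xi\psi_{j,m}\rangle=\overline{\psi_{m,q}(\xi)}\,\psi_{j,n}(\xi).
\]
Write $F=\int\widehat F(\xi)\epsilon_\xi\dd\nu(\xi)$; this Fourier transform is unitary on $L^2$. Then $\langle\psi_{n,q},F\psi_{j,m}\rangle=\langle\psi_{m,q},\widehat F\psi_{j,n}\rangle$. Summing the squared moduli over $n<R$ and over all $m,q$ gives
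\[
\|P_RM_F\Pi_j\|_2^2\leqslant\int|\widehat F|^2\rho\dd\nu,\qquad\rho(\xi):=\sum_{n<R}|\langle e_n,W(\xi)e_j\rangle|^2 .
\]

Clearly $\rho\leqslant1$, which suffices for $j\leqslant8R$. Let $j>8R$. For $u\in\mathcal F$, integration in polar coordinates gives
\[
\int_{|w|^2\leqslant2R}|\langle c_w,u\rangle|^2\dd\nu(w)=\sum_n|\langle e_n,u\rangle|^2\int_0^{2R}p_n(t)\dd t .
\]
For $n<R$ the last integral is at least $1/2$ by Markov's inequality, since $p_n$ has first moment $n+1$. Taking $u=W(\xi)e_j$ and using \eqref{eq:poisson}, we obtain
\[
\rho(\xi)\leqslant2\int_{|w|^2\leqslant2R}p_j(|w-\xi|^2)\dd\nu(w).
\]
By convexity, the part of a circle inside a disk is no longer than the perimeter of the disk. So our disk contains a fraction at most $\sqrt{2R/t}$ of the circle $|w-\xi|^2=t$. The Cauchy--Schwarz inequality and $\int_0^\infty t^{-1}p_j(t)\dd t=1/j$ now give
\[
\rho(\xi)\leqslant\sqrt{8R}\int_0^\infty t^{-1/2}p_j(t)\dd t\leqslant\sqrt{\frac{8R}{j}}\leqslant3\sqrt{\frac{R}{R+j}}.\qedhere
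\]
\end{proof}

\begin{lemma}\label{lem:trace}
For $f\in L^\infty$, $R\in\N$ and $j\in\N_0$, one has $\|P_RM_f\Pi_j\|_1\leqslant CR\,\|f\|_\infty$.
\end{lemma}

\begin{proof}
The standard relation $W(z)^*aW(z)=a+z$ lets us move $a$, $a^*$ and $a^*a$ through $W(z)$ in \eqref{eq:coeff}. The results are
\begin{align}
z\,\psi_{n,m}&=\sqrt{m+1}\,\psi_{n,m+1}-\sqrt n\,\psi_{n-1,m},\notag\\
\bar z\,\psi_{n,m}&=\sqrt m\,\psi_{n,m-1}-\sqrt{n+1}\,\psi_{n+1,m},\notag\\
(m-j)\psi_{j,m}&=|z|^2\psi_{j,m}+\sqrt{j+1}\,z\,\psi_{j+1,m}+\sqrt j\,\bar z\,\psi_{j-1,m},\label{eq:rec}
\end{align}
where terms with a negative index are absent. By the first two lines, multiplication by $z$ or $\bar z$ maps $\Ran P_R$ into $\Ran P_{R+1}$ with norm at most $2\sqrt R$. Hence $Y:=(1+|z|^2/R)^2P_R$ satisfies $Y=P_{R+4}Y$ and $\|Y\|\leqslant C$.

Assume $\|f\|_\infty\leqslant1$ and put $F:=(1+|z|^2/R)^{-2}f$. Then $M_f^*P_R=M_F^*Y$, so $P_RM_f=Y^*P_{R+4}M_F$ and
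\[
\|P_RM_f\Pi_j\|_1\leqslant C\sum_m\alpha_m,\qquad\alpha_m:=\|P_{R+4}(F\psi_{j,m})\|_{L^2}.
\]
Let $\kappa:=\sqrt{R(R+j)}\geqslant1$. By \eqref{eq:rec} and Lemma~\ref{lem:HS}, applied at the levels $j$ and $j\pm1$,
\begin{align*}
\sum_m\big(\kappa^2+(m-j)^2\big)\alpha_m^2
&\leqslant\frac{CR}{\kappa}\int\big(\kappa^2+|z|^4+(2j+1)|z|^2\big)|F|^2\dd\nu\\
&\leqslant\frac{CR}{\kappa}\big(\kappa^2R+R^3+(2j+1)R^2\big)\leqslant C\kappa R^2 .
\end{align*}
Here we used $\int_0^\infty t^i(1+t/R)^{-4}\dd t\leqslant R^{i+1}$ for $i=0,1,2$. Since $\sum_m(\kappa^2+(m-j)^2)^{-1}\leqslant C/\kappa$, the Cauchy--Schwarz inequality gives $\sum_m\alpha_m\leqslant CR$.
\end{proof}

\begin{proposition}\label{prop:uniform}
For each $\lambda>-1$ there is a constant $C_\lambda$ such that
\[
\|\Pi_jM_fQ_\lambda^{-1}\|_{1^+}\leqslant C_\lambda\|f\|_\infty\qquad\text{for all }j\in\N_0,\ f\in L^\infty .
\]
\end{proposition}

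\begin{proof}
Let $\|f\|_\infty\leqslant1$ and $T:=M_f^*\Pi_j$. We estimate the adjoint $Q_\lambda^{-1}T$. Given $N\geqslant2$, choose $r$ with $N\leqslant2^r<2N$ and write
\[
Q_\lambda^{-1}T=Q_\lambda^{-1}P_1T+\sum_{i=0}^{r-1}Q_\lambda^{-1}(\mathbf 1-P_{2^i})P_{2^{i+1}}T+Q_\lambda^{-1}(\mathbf 1-P_{2^r})T .
\]
The first term has trace norm at most $(1+\lambda)^{-1}$. Since $\|Q_\lambda^{-1}(\mathbf 1-P_R)\|\leqslant1/R$, each term of the sum has trace norm at most $C$ by Lemma~\ref{lem:trace}, and the last term has operator norm at most $1/N$. Thus
\[
\sum_{n<N}\mu_n(Q_\lambda^{-1}T)\leqslant(1+\lambda)^{-1}+Cr+1\leqslant C_\lambda\log N.\qedhere
\]
\end{proof}

\subsection{Exceptional configurations}\label{app:example}

The following example, which the proof does not use, shows that measurability can fail outside $\Omega_0$. Let $\Omega=(\{0,1\}^{\Z^2}\times\R^2)/\Z^2$ be the suspension of the Bernoulli shift, with its natural ergodic measure of full support. Choose $0\leqslant u\in C_c(\R^2)$ whose integer translates sum to $1$. Put $g([\sigma,y]):=\sum_{n\in\Z^2}\sigma_nu(y-n)$ and $S:=\Pi_0M_g$.

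At $\omega=[\sigma,0]$, formula \eqref{eq:diag} takes the form $\Dix(Q_\lambda^{-1}S_\omega)=\Lim[\beta_N(\sigma)]$, and each $\beta_N$ is continuous in $\sigma$ by dominated convergence. Consider the logarithmic means
\[
b_K(\sigma):=\frac1{\log K}\sum_{N=2}^K\frac{\beta_N(\sigma)}{N}.
\]
By Proposition~\ref{prop:mean} and the proof of Lemma~\ref{lem:diag}, they tend to $0$ if $\sigma$ has finitely many ones, and to $1$ if it has finitely many zeros. Both sets of configurations are dense. Baire's theorem therefore gives a $\sigma$ for which $0$ and $1$ are both cluster points of $b_K(\sigma)$. The limit of logarithmic means along a free ultrafilter is a scale-invariant generalized limit. Hence $\Dix(Q_\lambda^{-1}S_\omega)$ takes both values $0$ and $1$ as $\Lim$ varies, and $Q_\lambda^{-1}S_\omega$ is not measurable.

\end{document}
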